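\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\bp}{\mathbf p}
\newcommand{\bm}{\mathbf m}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title{Sturm comparison and sharp nonexistence results for Hardy and Leray potentials near an arbitrary boundary}
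\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
We study non-negative supersolutions to $-\Delta u=V(d)u$, where $d$ is the distance from the boundary of an arbitrary open set and $V$ is close to, or larger than, the Hardy potential. We show that near any non-polar part of the boundary they obey the Sturm theory of the equation $-y''=Vy$. It follows that the nonexistence theorem of Fall and Musina holds with the same constants without any regularity of the boundary, and that the Hardy constant $1/4$ is never achieved.}

\bigskip

\noindent{\footnotesize{\it Key Words:} Hardy inequality, Leray potential, rough domains, oscillation, nonexistence.}

\noindent{\footnotesize{\it Mathematics Subject Classification:} 35B09, 35J75, 35A23, 34C10.}

\section*{Introduction}

Fall and Musina \cite{FM} determined exactly when a linear inequality with a critical inverse-square potential and a logarithmic correction has non-negative solutions in a given weighted $L^2$ space. Their potential is singular at one point, either interior or the vertex of a cone, and an average over spheres reduces the problem to one variable. Here the potential is singular on the whole boundary, and nothing is assumed about the shape of that boundary.

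Let $N\ge2$, let $\Omega$ be a proper open subset of $\R^N$, and put $d(x)={\rm dist}(x,\R^N\setminus\Omega)$. Given an open ball $B$ on which $d<1$, consider non-negative solutions $u\in L^1_{\rm loc}(\Omega\cap B)$ to
\begin{equation}\label{eq:HL}
-\Delta u-\frac14\,d^{-2}u\ge\alpha\,d^{-2}|\log d|^{-2}u\quad\text{in $\mathcal D'(\Omega\cap B)$.}
\end{equation}
This problem goes with the inequality
\begin{equation}\label{eq:BM}
\int_\Omega|\nabla\varphi|^2dx-\frac14\int_\Omega d^{-2}\varphi^2dx\ge\frac14\int_\Omega d^{-2}|\log d|^{-2}\varphi^2dx,\qquad\varphi\in C_c^\infty(\Omega),
\end{equation}
which holds if $\Omega$ is convex and $d\le1/e$; see \cite{BM}, \cite{BFT}. The usual proofs that the constants in (\ref{eq:BM}) are optimal use trial functions near a regular piece of the boundary. They leave open whether a rough boundary could do better. Our first theorem shows that it cannot.

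\begin{Theorem}\label{th:HL}
Assume that $B\setminus\Omega$ is not polar; if $N\le3$, it suffices that it is not empty. Let $u\ge0$ solve (\ref{eq:HL}). Suppose that $\alpha>1/4$, or that for some $\gamma\le1$
$$
u\in L^2(\Omega\cap B;\,d^{-2}|\log d|^{-2\gamma}dx),\qquad\alpha\ge\frac14-(1-\gamma)^2 .
$$
Then $u=0$ almost everywhere in $\Omega\cap B$.
\end{Theorem}

The thresholds are those of \cite{FM}. They are sharp, and so is the assumption on $B\setminus\Omega$; see Remark \ref{R:sharp}.

The case $\gamma=0$ concerns extremals for the Hardy inequality. For $\lambda\in\R$ let
$$
J_\lambda(\Omega)=\inf_{\varphi\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\varphi|^2dx-\lambda\int_\Omega\varphi^2dx}{\int_\Omega d^{-2}\varphi^2dx}.
$$

\begin{Corollary}\label{C:Hardy}
Let $\R^N\setminus\Omega$ be non-polar; for instance, let $\Omega$ be bounded. Then $J_\lambda(\Omega)\le1/4$ for every $\lambda\in\R$. If $J_\lambda(\Omega)=1/4$, the infimum is not achieved in $H^1_0(\Omega)$.
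\end{Corollary}

For bounded $C^2$ domains this is due to Marcus, Mizel and Pinchover \cite{MMP} ($\lambda=0$) and to Brezis and Marcus \cite{BM}. For $\lambda=0$ it was extended to domains whose boundary has a H\"older continuous normal in \cite{LP}, see also \cite{DDP}. Those proofs need the Green function to be comparable with $d$. The bound $J_\lambda\le1/4$ for all bounded domains was conjectured by Davies \cite{D95}. It is listed as open in \cite[Problem 2]{Ba}, and \cite[Remark 3.6]{Ro} raises the possibility that it fails for the von Koch domain. In this paper that bound is only the leading-order statement. Our concern is what happens at the constant $1/4$ itself.

Both results come from a comparison theorem for general potentials. Recall that if
\begin{equation}\label{eq:ODE}
-y''=V(t)y
\end{equation}
has a solution which is positive for small $t>0$, then it has a smallest one, the {\em principal solution}. It is unique up to a factor and is characterized by $\int_0y^{-2}dt=\infty$, see \cite[Chapter XI]{Ha}.

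\begin{Theorem}\label{th:main}
There is $\mu_N<1/4$, depending only on $N$, with the following property. Let $B$ be any open ball such that $B\setminus\Omega$ is not polar. Let $V$ be a locally bounded Borel function on an interval $(0,T)$ containing the values of $d$ in $\Omega\cap B$. Let $u\ge0$ be a non-trivial solution to
$$
-\Delta u\ge V(d)u\quad\text{in $\mathcal D'(\Omega\cap B)$.}
$$

$i)$ If $t^2V(t)\ge\mu_N$ for small $t$, then (\ref{eq:ODE}) has a solution which is positive for small $t$.

$ii)$ If $t^2V(t)\ge\frac14-\Lambda|\log t|^{-2}$ for some $\Lambda>0$ and small $t$, and $y$ is the principal solution to (\ref{eq:ODE}), then for every $p>0$
$$
\liminf_{t\to0}\ \frac1t\int_{B\cap\{t<d<2t\}}\Big(\frac{u}{y(d)}\Big)^pdx>0 .
$$
\end{Theorem}

In a half-space $y(d)$ is itself a solution. Thus, in the class considered in $i)$, a potential has a positive supersolution near some non-polar boundary {\em if and only if} it has one on the half-line. Part $ii)$ is a Hopf lemma in the mean for operators as singular as the Hardy operator. We do not know whether $i)$ holds for every $V\ge0$.

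As in \cite{FM}, the key step is an averaged Emden--Fowler transform. The difficulty is to choose the weight in the average, since $\Delta d$ is a measure over which we have no useful control. We take a positive harmonic function $f$ that vanishes on the boundary. In a half-space, both $d^{-1/2}f$ and $d^{1/2}|\nabla f|$ reduce to the ground state $d^{1/2}$. When the boundary is not flat, their Hardy energies change in opposite directions, and adding them leaves a remainder with a sign. This suggests the weight $H^2=(f/d)^2+|\nabla f|^2$. The remainder still degenerates where the boundary looks like a set of codimension three, whose Hardy constant is also $1/4$. We cure this by using $H^{2-\delta}$ with a small $\delta>0$. The averages then solve a system of ordinary differential inequalities.

Several ingredients are classical: the Allegretto--Piepenbrink theory, Agmon's weighted estimates \cite{Ag} in the form used by Davies \cite{D00} for boundary decay, and the subharmonicity of small powers of $|\nabla f|$, due to Stein and Weiss \cite{SW}.

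Theorem \ref{th:main} is proved in Section \ref{S:main}, and Theorem \ref{th:HL} and Corollary \ref{C:Hardy} in Section \ref{S:HL}. Appendix \ref{S:ext} treats iterated logarithms and a semilinear inequality.

\bigskip
{\small\noindent{\bf Notation}\\
We put $I_\sigma=(\sigma,\infty)$ and $\delta=1/(64N)$. Polar means of zero capacity, logarithmic if $N=2$; see \cite{AG} for the potential theory that we use. Where $0<d<1$ we write $s=|\log d|$ and $n=\nabla d$, so that $|n|=1$ and $d\nabla s=-n$ almost everywhere. For a vector $X$ we set $X_n=X\cdot n$. Matrices carry the Hilbert--Schmidt norm. The letter $C$ denotes positive constants that do not depend on $x$ or $s$. We put
$$
W(s)=e^{-2s}V(e^{-s})-\tfrac14 .
$$
The substitution $y(t)=t^{1/2}\psi(|\log t|)$ turns (\ref{eq:ODE}) into $-\psi''=W\psi$, and $y$ is principal if and only if $\int^\infty\psi^{-2}ds=\infty$.}

\section{Proof of Theorem \ref{th:main}}\label{S:main}

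We first study a system of ordinary differential inequalities. Then we construct the harmonic function $f$, and show that suitable averages solve the system.

\subsection{Ordinary differential inequalities}

In this subsection $s_1\ge1$ and $\kappa,K>0$. The functions $\cM,\cD,\cE,\cS$ are non-negative and locally integrable on $I_{s_1}$, while $\cP$ and $\cN$ are locally absolutely continuous.

\begin{Lemma}\label{L:Riccati}
Assume that $\cP^2\le K\cM\cD$ and $-\cP'\ge\kappa\cD-\cR$, where $\cR\ge0$ and both $\cR$ and $s^{-2}\cM$ are integrable on $I_{s_1}$. Then
$$
\kappa\int_s^\infty\cD\le\cP(s)+\int_s^\infty\cR\qquad\text{for every }s>s_1 .
$$
\end{Lemma}

\proof The function $Y=\cP+\int_s^\infty\cR$ satisfies $Y'\le-\kappa\cD$, so it is enough to show that $Y\ge0$. If $Y(s_2)<0$, then $\cP\le Y<0$ on $I_{s_2}$, and there
$$
(1/Y)'\ge\kappa\cD/\cP^2\ge\kappa/(K\cM).
$$
Since $1/Y<0$, the function $1/\cM$ is integrable on $I_{s_2}$. This is impossible, because $s^{-1}\le s^{-2}\cM+1/\cM$. \QED

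\begin{Theorem}\label{th:ODE}
Let $L\ge1$ and $0<\eps\le1$. Let $\psi\in C^1(I_{s_1})$ be positive, with $\int^\infty\psi^{-2}=\infty$, and suppose that $\beta=\psi'/\psi$ satisfies $|\beta|\le L/s$. Assume that
\begin{gather}
-\cP'\ge\kappa\cD+2\beta\cP+\cS-s^{-2L-2}\cM-K\cE,\label{eq:s1}\\
|\cN'-\eps\cP|\le K(\cD+\cE),\label{eq:s2}\\
\cP^2\le K\cM\cD,\qquad\cM\le2\cN+K\cD,\label{eq:s3}\\
\int_{s_1}^\infty\big(s^{-2}\cM+e^{s/2}\cE\big)\,ds<\infty.\label{eq:s4}
\end{gather}
Then $\int^\infty\psi^2\cS<\infty$. Moreover, there is $\lambda\in(0,1)$, depending only on $\kappa,K,L$, such that
$$
\text{either}\quad\liminf_{s\to\infty}\cN(s)>0\qquad\text{or}\quad\int^\infty e^{\lambda s}\cM\,ds<\infty .
$$
\end{Theorem}

\proof We denote by $K'$, $K_1$ constants that depend only on $\kappa,K,L$. Put
$$
\cR=s^{-2}\cM+s^{2L+2}\cE\in L^1(I_{s_1}),\qquad Z(s)=\int_s^\infty(\cD+\cR).
$$
By (\ref{eq:s3}) we have $|2\beta\cP|\le\frac\kappa2\cD+K's^{-2}\cM$. Hence $-\cP'\ge\frac\kappa2\cD-K'\cR$, and Lemma \ref{L:Riccati} shows that $Z$ is finite and
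\begin{equation}\label{eq:Z}
Z(s)\le K'|\cP(s)|+K'\int_s^\infty\cR .
\end{equation}

Next, (\ref{eq:s1}) gives
\begin{equation}\label{eq:psiP}
-(\psi^2\cP)'\ge\psi^2\cS-K'\psi^2s^{-2L}\cR .
\end{equation}
Since $\psi^2s^{-2L}$ is non-increasing, $\psi^2\cP$ has a limit in $[-\infty,\infty)$. Suppose that the limit is negative. Then (\ref{eq:s2}) and $\int^\infty\psi^{-2}=\infty$ force $\cN\to-\infty$. This cannot happen, because $2\cN\ge-K\cD$ and $\cD$ is integrable at infinity. So the limit is non-negative. Integrating (\ref{eq:psiP}) we obtain $\int^\infty\psi^2\cS<\infty$ and $\cP(s)\ge-K's^{-2}Z(s)$. Now (\ref{eq:s2}) yields
$$
\cN(\sigma)\ge\cN(s)-K_1Z(s)\qquad\text{for all }\sigma>s .
$$
If the right-hand side is positive for some $s$, the first alternative holds.

Otherwise $\cN\le K_1Z$ everywhere, and $\cM\le K'(Z+\cD)$ by (\ref{eq:s3}). Therefore
$$
\int_s^\infty\cR\le K's^{-1}Z(s)+Ce^{-s/4},\qquad|\cP|\le K'\sqrt{(Z+\cD)\cD}.
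$$
We insert these bounds in (\ref{eq:Z}) and absorb the terms in $Z$. For almost every large $s$ we get
$$
Z\le K'\cD+Ce^{-s/4}\le-K'Z'+Ce^{-s/4}.
$$
Thus $Z=O(e^{-2\lambda s})$ with $\lambda=\min\{1/(4K'),1/16\}$. It follows that $e^{\lambda s}(Z+\cD)$, and hence $e^{\lambda s}\cM$, is integrable at infinity. \QED

\subsection{Localization and the harmonic weight}\label{S:loc}

With Appendix \ref{S:ext} in view, we allow an extra term in the potential. From now on $u\ge0$ is a non-trivial solution to
$$
-\Delta u\ge Qu\quad\text{in $\mathcal D'(\Omega\cap B)$},\qquad Q=V(d)+\rho\,d^{-2},
$$
where $\rho=\rho(x)\ge0$ is bounded and measurable. In Theorem \ref{th:main}, $\rho=0$. We assume that $B\setminus\Omega$ is not polar and that $t^2V(t)\ge1/8$ for small $t$.

By the strong maximum principle, $u$ is locally bounded away from zero in some component $U_0$ of $\Omega\cap B$. The set $B\cap\partial U_0\subset B\setminus\Omega$ is not polar. Otherwise $B\setminus\partial U_0$ would be connected, hence equal to $U_0$, and $B\setminus\Omega$ would be polar. Since countable unions of polar sets are polar, there is a point of $B\cap\partial U_0$ such that $B_r\setminus\Omega$ is non-polar for every ball $B_r$ centered at that point.

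We fix $r$ so small that $B_{4r}\subset B$, that $4r<e^{-2}$, and that the lower bounds assumed on $V$ hold in $(0,4r)$. Let $U\subset U_0$ be a component of $\Omega\cap B_{4r}$ which meets $B_r$. The Allegretto--Piepenbrink lemma \cite[Appendix B]{FM} and Fatou's lemma give
\begin{equation}\label{eq:Hardy}
\int_U|\nabla\varphi|^2dx\ge\int_UQ\varphi^2dx\qquad\text{for all }\varphi\in H^1_0(U).
\end{equation}
Let $G$ be the Green operator of $-\Delta$ in $U$. We first replace $u$ by a regular function.

\begin{Lemma}\label{L:w}
Let $0\le Q_0\le Q$ in $U$, with $Q_0$ bounded away from zero on some ball. There exist a non-zero $\xi\in C_c^\infty(U)$, $\xi\ge0$, and $w\in C^1(U)\cap W^{2,2}_{\rm loc}(U)$ such that, with $f=G\xi$,
$$
0<f\le w\le u,\qquad-\Delta w=(Q-Q_0)w+\xi\ \text{ in }U,\qquad\int_UQ_0w^2dx<\infty .
$$
\end{Lemma}

\proof Choose $\xi\le Q_0u$, and put $w_0=0$, $w_{k+1}=G((Q-Q_0)w_k+\xi)$. The Riesz decomposition gives $u\ge G(Qu)$. Hence $f=w_1\le w_k\le w_{k+1}\le u$ for $k\ge1$. By (\ref{eq:Hardy}) and induction, $w_k\in H^1_0(U)$ and
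$$
\int_UQw_k^2\le\int_U|\nabla w_k|^2\le\int_U(Q-Q_0)w_k^2+\int_U\xi u .
$$
The limit $w$ of the sequence solves the equation and satisfies $\int_UQ_0w^2\le\int_U\xi u$. It is regular because $Q$ is locally bounded. \QED

The function $f$ is bounded and belongs to $H^1_0(U)$. Take $s_1$ so large that $e^{-s_1}<r$ and $d>2e^{-s_1}$ on the support of $\xi$; we shall enlarge $s_1$ when convenient. Put
$$
U_1=\{x\in U\cap B_{3r}:\ s>s_1\},\qquad g=f/d,\qquad H=(g^2+|\nabla f|^2)^{1/2}.
$$
If $x\in U_1$, then $f$ is positive and harmonic in the ball of center $x$ and radius $d(x)$. By interior estimates there is $K=K(N)$ such that
\begin{equation}\label{eq:interior}
g\le H\le Kg,\qquad d\,|\nabla^2f|\le Kg\qquad\text{in }U_1 .
\end{equation}

The next two lemmata bound $f$ from above and from below.

\begin{Lemma}\label{L:upper}
Let $1<q\le2$, and let $W_i$ be the supremum of $W^-=\max\{-W,0\}$ over $[i,i+1]\cap I_{|\log4r|}$, or zero if this set is empty. Then for all integers $j\ge1$
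$$
m_j:=\int_{U\cap\{j<s<j+1\}}g^q\,\frac{dx}d\le C\exp\Big(22\sum_{i<j}W_i\Big).
$$
\end{Lemma}

\proof Put $m=q-1$ and $F=f^{q/2}$, and let $\eta$ be a bounded Lipschitz function. We test $-\Delta f=\xi$ with $((f+\sigma)^m-\sigma^m)\eta^2$ and let $\sigma\to0$. The choice $\eta=1$ shows that $F\in H^1_0(U)$. For general $\eta$, with $A=\eta\nabla F$ and $A'=F\nabla\eta$, we obtain
$$
\int_U\Big(\frac2q|A|^2+\frac2mA\cdot A'\Big)=\frac q{2m}\int_U\xi f^m\eta^2 .
$$
On the other hand,
$$
|A+A'|^2+(m^{-2}-1)\Big|A'+\frac mqA\Big|^2=m^{-2}|A'|^2+\frac2q|A|^2+\frac2mA\cdot A' .
$$
Thus (\ref{eq:Hardy}), applied to $F\eta$, gives
$$
\int_U\Big(\frac14+W\Big)d^{-2}f^q\eta^2\le m^{-2}\int_Uf^q|\nabla\eta|^2+\frac q{2m}\int_U\xi f^m\eta^2 .
$$
Choose $\eta=\max\{d,t\}^{-m/2}$. On $\{d>t\}$ the term with coefficient $1/4$ cancels against the first term on the right. We are left with
$$
\frac18\,t^{-m}\int_{U\cap\{d<t\}}d^{-2}f^q\le C+\int_{U\cap\{d>t\}}W^-g^q\,\frac{dx}d,
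$$
where $C$ does not depend on $t$. For $t=e^{-j}$ this gives $m_j\le C+8e\sum_{i<j}W_im_i$. The discrete Gronwall lemma concludes the proof. \QED

\begin{Lemma}\label{L:lower}
Let $2-\delta\le q\le2$ and $0<\lambda<1$. If $\liminf_{t\to0}t^2V(t)>(1-\lambda)^2/4$, then
$$
\int_{U_1\cap B_{2r}}|\nabla f|^qd^{-1-\lambda}dx=\infty .
$$
\end{Lemma}

\proof Suppose that the integral is finite. Put $k=(1-\lambda)/2$. We may assume that $d^2Q\ge\mu>k^2$ in $U_1$. A symmetric matrix $b$ with zero trace satisfies
\begin{equation}\label{eq:Kato}
|bX|^2\le(1-1/N)|b|^2|X|^2 .
\end{equation}
Since $q/2\ge(N-2)/(N-1)$, it follows that $\phi=(|\nabla f|^2+\sigma)^{q/4}$ is subharmonic in $U_1$ for every $\sigma>0$, as in \cite{SW}. Thus $\int|\nabla(\phi\eta)|^2\le\int\phi^2|\nabla\eta|^2$ for Lipschitz functions $\eta$ with compact support in $U_1$. Using (\ref{eq:Hardy}) and letting $\sigma\to0$, we get
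$$
\mu\int_U|\nabla f|^qd^{-2}\eta^2\le\int_U|\nabla f|^q|\nabla\eta|^2 .
$$
Fix a Lipschitz function $\eta_0$, supported in $B_{2r}\cap\{d<e^{-s_1}\}$, which equals $1$ on $B_r\cap\{d<e^{-s_1-1}\}$. Put $\eta_t=\min\{1,(d/t-1)^+\}$, and take $\eta=\eta_0\min\{1,d/t\}^k\eta_{t'}$ in $U$. Since $2k-2=-1-\lambda$, our assumption allows us to remove the factor $\eta_{t'}$ by letting $t'\to0$. For any $\mu'\in(k^2,\mu)$ we find
$$
(\mu-\mu')\int_U|\nabla f|^qd^{-2}\eta_0^2\min\{1,d/t\}^{2k}\le C\int_U|\nabla f|^q,
$$
with $C$ independent of $t$. We let $t\to0$. As $1<q\le2$, we infer that $|\nabla f|/d\in L^1(U\cap B_r)$.

Now test $-\Delta f=\xi$ in $U$ with $\varphi\eta_t$, where $\varphi\in C_c^\infty(B_r)$. The term containing $\nabla\eta_t$ tends to zero with $t$. So the null extension of $f$ solves $-\Delta f=\xi$ in the whole of $B_r$. It is then smooth and positive in $B_r$. But $f\in H^1_0(U)$ vanishes quasi-everywhere on the non-polar set $B_r\setminus\Omega$, a contradiction. \QED

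\subsection{The averaged transform}

In $U_1$ the function $w$ of Lemma \ref{L:w} solves
$$
-\Delta w=d^{-2}\big(\tfrac14+\widetilde W\big)w,\qquad\widetilde W=W(s)+\rho-d^2Q_0 .
$$
Let $\psi\in C^1(I_{s_1})$ be a positive function such that $\beta=\psi'/\psi$ is locally Lipschitz. We define $\zeta$ by
$$
w=d^{1/2}\psi(s)e^\zeta ,
$$
and we introduce the scale invariant quantities
$$
\tau=\frac gH,\qquad\nu=\frac{\nabla f}H,\qquad a=\frac{d\nabla g}H=\nu-\tau n,\qquad b=\frac{d\,\nabla^2f}H,\qquad c=d\nabla\zeta,
$$
$$
h=d\nabla\log H=\tau a+b\nu,\qquad E^2=|a|^2+|b|^2+|c|^2 .
$$
They all vanish, except $\tau$ and $\nu$, when $\Omega$ is a half-space, $f=d$ and $w=d^{1/2}\psi(s)$. The matrix $b$ is symmetric and has zero trace. From $\tau^2+|\nu|^2=1$ and $|\tau-|\nu||\le|a|$ we get
\begin{equation}\label{eq:elem}
2\tau\nu_n=1-|a|^2,\qquad|a|^2\le2,\qquad|\tau^2-\tfrac12|\le|a|,\qquad|\nu-n/\sqrt2|\le2|a| .
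\end{equation}

The following algebraic inequality is the heart of the proof. It fails for $\delta=0$: take $\nu=0$, $b=0$ and $c=h=-n$.

\begin{Lemma}\label{L:coercive}
Let $P=(\tau^2-\frac12)n+h-c$. There is $\kappa=\kappa(N)>0$ such that
$$
\mathcal Q:=E^2-2h\cdot c-\delta P\cdot h\ge2\kappa E^2 .
$$
\end{Lemma}

\proof By (\ref{eq:Kato}), $|h|\le\tau|a|+(1-1/N)^{1/2}|\nu||b|$. We apply the Cauchy--Schwarz inequality in two ways and obtain
$$
|h|^2\le|a|^2+(1-1/N)|b|^2,\qquad|h|^2\le(1-|\nu|^2/N)(|a|^2+|b|^2).
$$
Hence $|a|^2+|b|^2-|h|^2\ge(|\nu|^2|a|^2+|b|^2)/(2N)$, and
$$
\mathcal Q\ge\frac{|\nu|^2|a|^2+|b|^2}{2N}+|h-c|^2-\delta(h-c)\cdot h-\delta(\tau^2-\tfrac12)\big(\tau a_n+(b\nu)_n\big).
$$
We claim that
$$
\frac{|\nu|^2|a|^2}{2N}-\delta(\tau^2-\tfrac12)\tau a_n\ge\frac\delta8|a|^2 .
$$
If $|\nu|\ge1/4$, the first term is at least $2\delta|a|^2$ and the second is at most $\delta|a|^2$ in modulus. If $|\nu|<1/4$, then $\tau^2-\frac12>\frac7{16}$ and $\tau a_n=\tau\nu_n-\tau^2<-\frac{11}{16}$. Thus $-(\tau^2-\frac12)\tau a_n>\frac14\ge\frac18|a|^2$, and the claim is proved. For the remaining terms we use
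$$
\delta|h-c||h|\le\frac12|h-c|^2+\frac{\delta^2}2(|a|^2+|b|^2),\qquad\delta|a||b|\le\frac{|b|^2}{4N}+N\delta^2|a|^2 .
$$
Altogether,
$$
\mathcal Q\ge\frac12|h-c|^2+\frac\delta{16}|a|^2+\frac1{8N}|b|^2 .
$$
Since $|c|^2\le2|h-c|^2+2|a|^2+2|b|^2$, the lemma follows. \QED

Fix $\chi\in C_c^\infty(B_{3r})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2r}$. For a parameter $\eps\in[0,1]$ we define a weight on $U_1$ and the corresponding averages,
$$
\omega=\chi^2H^{2-\delta}e^{\eps\zeta},\qquad\langle F\rangle(s)=\int_{U_1\cap\{d=e^{-s}\}}F\omega\,d\mathcal H^{N-1}.
$$
We shall average the normal components of the vector fields
\begin{align*}
\bp&=-d\nabla\log w+(1-2\beta)\tau\nu+b\nu,\\
\bm&=\sqrt2(2-\delta)\nu-2(1-\delta)\tau\nu-(2-2\delta+\eps)b\nu .
\end{align*}
Neither of them contains $n$, so that $\Delta d$ will never appear. With $\ell=2d\nabla\log\chi$ on $\{\chi>0\}$, we put
$$
\cM=\langle1\rangle,\qquad\cD=\langle E^2\rangle,\qquad\cE=\langle|\ell|+|\ell|^2\rangle,\qquad\cP=\langle\bp_n\rangle,\qquad\cN=\langle\bm_n\rangle .
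$$
Let $\cM^*$ be defined as $\cM$, but without the factor $\chi^2$. Then
\begin{equation}\label{eq:star}
\cM\le\cM^*,\qquad\cE\le Ce^{-s}\cM^* .
\end{equation}

\begin{Proposition}\label{P:system}
There are $\beta_0\in(0,\delta]$ and $\kappa,K>0$, depending only on $N$, with the following property. If $\eps\le\beta_0$, $|\beta|\le\beta_0$ and $\beta'\le\beta_0$, then $\cP$ and $\cN$ have locally absolutely continuous representatives, and almost everywhere in $I_{s_1}$
\begin{gather}
-\cP'\ge\kappa\cD+2\beta\cP+\langle\beta'+\beta^2+\widetilde W\rangle-K\cE,\label{eq:A}\\
|\cN'-\eps\cP|\le K(\cD+\cE),\label{eq:B}\\
\cP^2\le K\cM\cD,\qquad\cM\le2\cN+K\cD,\qquad\cN\le K\cM .\label{eq:C}
\end{gather}
\end{Proposition}

\proof For a vector field $X\in W^{1,2}_{\rm loc}(U_1)$ put
$$
\cL_0X=H^{-2}d\,\dv(H^2X),\qquad\cL X=\omega^{-1}d\,\dv(\omega X)=\cL_0X+X\cdot\vartheta,
$$
where $\vartheta=-\delta h+\eps c+\ell$. If $\varphi\in C_c^\infty(I_{s_1})$, then $\varphi(s)\omega X$ has compact support in $U_1$, so its divergence has zero integral. By the coarea formula, this means that
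\begin{equation}\label{eq:flux}
\langle X_n\rangle'=-\langle\cL X\rangle\qquad\text{in }\mathcal D'(I_{s_1}).
\end{equation}
In particular $\langle X_n\rangle$ is locally absolutely continuous.

We have $H^2\tau\nu=g\nabla f$, $H^2b\nu=d\,\nabla^2f\,\nabla f$ and $H^2\nu=H\nabla f$. Since $f$ is harmonic,
\begin{equation}\label{eq:three}
\cL_0(\tau\nu)=\tau a_n+|a|^2,\qquad\cL_0(b\nu)=(b\nu)_n+|b|^2,\qquad\cL_0\nu=h\cdot\nu .
\end{equation}
The field $X=-d\nabla\log w=-\frac12n-(c-\beta n)$ satisfies
$$
d\,\dv X=X_n+|X|^2+\tfrac14+\widetilde W=|c-\beta n|^2+\widetilde W,
$$
and therefore
$$
\cL_0X=|c-\beta n|^2-2h\cdot(c-\beta n)-h_n+\widetilde W .
$$
Notice also that $d\nabla(1-2\beta)\cdot\tau\nu=\beta'(1-|a|^2)$. Adding up, and using $h_n=\tau a_n+(b\nu)_n$, we get
$$
\cL_0\bp=E^2-2h\cdot c+2\beta\big((b\nu)_n-c_n\big)-(2\beta+\beta')|a|^2+\beta'+\beta^2+\widetilde W .
$$
Let $P$ be as in Lemma \ref{L:coercive}. Then
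\begin{equation}\label{eq:p}
\bp=P-2\beta\big(\tau\nu-\tfrac12n\big),\qquad\bp_n=(b\nu)_n-c_n-\big(\tfrac12-\beta\big)|a|^2,
\end{equation}
and we arrive at the identity
\begin{align*}
\cL\bp={}&2\beta\,\bp_n+(\beta'+\beta^2+\widetilde W)+\mathcal Q\\
&-(\beta+2\beta^2+\beta')|a|^2+2\beta\delta\big(\tau\nu-\tfrac12n\big)\cdot h+\eps\,\bp\cdot c+\bp\cdot\ell .
\end{align*}
By (\ref{eq:elem}) we have $|\tau\nu-\frac12n|\le2|a|$, and so $|\bp|\le KE$. If $\beta_0$ is small enough, the second line is at least $-\kappa E^2-K|\ell|^2$. Lemma \ref{L:coercive} and (\ref{eq:flux}) now give (\ref{eq:A}).

To prove (\ref{eq:B}), write $\approx$ for equality up to terms bounded by $K(E^2+|\ell|+|\ell|^2)$. By (\ref{eq:three}) and (\ref{eq:elem}),
\begin{align*}
\cL(\sqrt2\nu)&\approx(1-\delta)\big(\tau a_n+(b\nu)_n\big)+\eps c_n,\\
\cL(2\tau\nu)&\approx(2-\delta)\tau a_n-\delta(b\nu)_n+\eps c_n,\\
\cL(b\nu)&\approx(b\nu)_n .
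\end{align*}
Hence $\cL\bm\approx\eps(c_n-(b\nu)_n)\approx-\eps\,\bp_n$, and (\ref{eq:B}) follows from (\ref{eq:flux}).

Finally, $|\bp|\le KE$, $|\bm-n|\le KE$ by (\ref{eq:elem}), and $|\bm|\le K$ by (\ref{eq:interior}). These bounds and the Cauchy--Schwarz inequality give (\ref{eq:C}). \QED

\subsection{Conclusion of the proof}\label{S:end}

\noindent{\bf Proof of $i)$.} Let $\mu_N=\frac14-\theta$, where $\theta=\theta(N)>0$ satisfies $\theta\le\beta_0^2$, $22\theta<\beta_0$, and two further conditions stated below. Thus $W\ge-\theta$. Assume by contradiction that every solution to $-\psi''=W\psi$ has arbitrarily large zeros.

We apply Lemma \ref{L:w} with $Q_0$ equal to $Q$ on a ball compactly contained in $U$, and to zero elsewhere. For $s_1$ large, $\widetilde W=W(s)$ in $U_1$. We take $\eps=0$, so that $\omega$, $\cM$ and $\cE$ do not depend on $\psi$. Lemma \ref{L:upper}, (\ref{eq:interior}) and (\ref{eq:star}) give
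\begin{equation}\label{eq:growth}
\int_{s_1}^\infty\big(e^{-\beta_0s}\cM+e^{3s/4}\cE\big)\,ds<\infty .
\end{equation}
We write $\cP_\beta$ and $\cD_\beta$ to show the dependence on $\beta$. Then
$$
\cP_\beta=\cP_0-\beta\cJ,\qquad\text{where}\quad\cJ=\langle2\tau\nu_n\rangle\ge\cM-\cD_0 ,
$$
and $\cJ$ has a continuous representative by (\ref{eq:flux}).

Fix $s_2>s_1$ and $\beta_1\in\{0,\beta_0\}$. Solve $\beta'=-\beta^2-W$ for $s\ge s_2$, with $\beta(s_2)=\beta_1$. As $W\ge-\beta_0^2$, we have $\beta\le\beta_0$ and $\beta'\le\beta_0$. By our assumption, $\beta$ tends to $-\infty$ in finite time. We stop it when it first reaches $-\beta_0$, and keep it constant afterwards. Then $\beta'+\beta^2+W\ge0$ on $I_{s_2}$. Put $\psi=\exp\int_{s_2}^s\beta$. Proposition \ref{P:system}, applied on $I_{s_2}$, gives
$$
-(\psi^2\cP_\beta)'\ge\kappa\psi^2\cD_\beta-K\psi^2\cE .
$$
We have $\psi^2\le e^{3(s-s_2)/4}$, and $\psi^2$ is a multiple of $e^{-2\beta_0s}$ for large $s$. By (\ref{eq:growth}), Lemma \ref{L:Riccati} applies to $\psi^2\cP_\beta$, $\psi^2\cM$ and $\psi^2\cD_\beta$. It yields $\cP_\beta(s_2)\ge-Ce^{-3s_2/4}$, with $C$ independent of $s_2$. Since $s_2$ and $\beta_1$ were arbitrary, we have shown that
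\begin{equation}\label{eq:two}
\cP_0\ge-Ce^{-3s/4},\qquad\cP_0\ge\beta_0\cJ-Ce^{-3s/4}\qquad\text{in }I_{s_1}.
\end{equation}

The second inequality, together with $\cJ\ge\cM-\cD_0$ and $\cP_0^2\le K\cM\cD_0$, implies
\begin{equation}\label{eq:rough}
\cM+|\cP_0|\le K_1\cD_0+Ce^{-3s/4},
\end{equation}
where $K_1$ depends only on $N$. Put $\lambda=\min\{1/2,\kappa/(4K_1)\}$. The two further conditions on $\theta$ are $\theta K_1\le\kappa/4$ and $\theta<\lambda/4$. From (\ref{eq:A}) with $\beta=0$ and from (\ref{eq:rough}) we get
$$
-(e^{\lambda s}\cP_0)'\ge\frac\kappa2e^{\lambda s}\cD_0-Ce^{\lambda s}\big(e^{-3s/4}+\cE\big).
$$
The last term is integrable, and $e^{\lambda s}\cP_0$ is bounded from below by (\ref{eq:two}). Hence $e^{\lambda s}\cD_0$ is integrable at infinity, and by (\ref{eq:rough}) so is $e^{\lambda s}\cM$. In particular
$$
\int_{U_1\cap B_{2r}}|\nabla f|^{2-\delta}d^{-1-\lambda}dx<\infty .
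$$
This contradicts Lemma \ref{L:lower}, because $\mu_N>(1-\lambda)/4>(1-\lambda)^2/4$. \QED

\noindent{\bf Proof of $ii)$.} By $i)$, the principal solution $\psi$ to $-\psi''=W\psi$ exists. Put $\beta=\psi'/\psi$. The function $\phi=s\beta$ is defined on a half-line and satisfies $s\phi'\le\Lambda+\phi-\phi^2$. It is therefore bounded from above. It is also bounded from below, since otherwise it would blow up in finite time. Thus $|\beta|\le L/s$ for some $L\ge1$ and large $s$. Moreover $\beta'\le\Lambda s^{-2}$.

We apply Lemma \ref{L:w} with $Q_0=d^{-2}s^{-2L-2}$, so that
$$
\beta'+\beta^2+\widetilde W=\rho-s^{-2L-2}\qquad\text{in }U_1 .
$$
Let $\lambda$ be given by Theorem \ref{th:ODE} for this $L$ and for the constants $\kappa,K$ of Proposition \ref{P:system}. Since $\lambda$ does not depend on $\eps$, we may now fix
$$
0<\eps\le\min\Big\{\beta_0,\ \frac{p\delta}2,\ \frac1{4L+2},\ \frac\lambda2\Big\}.
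$$
For $s_1$ large, Proposition \ref{P:system} gives (\ref{eq:s1})--(\ref{eq:s3}) with $\cS=\langle\rho\rangle$.

Next we check (\ref{eq:s4}). Since $\sum W_i<\infty$, the integrals in Lemma \ref{L:upper} are bounded. Let $p'\in\{2,p\}$, and notice that $q=(2-\delta)/(1-\eps/p')$ lies in $(1,2]$. H\"older's inequality and (\ref{eq:interior}) give, for every interval $I\subset I_{s_1}$ of length at most $1$,
\begin{equation}\label{eq:Holder}
\int_I\cM^*ds\le C\Big(\int_{U_1\cap\{s\in I\}}e^{p'\zeta}\,\frac{dx}d\Big)^{\eps/p'} .
\end{equation}
We know that $\int_UQ_0w^2<\infty$ and $\psi\ge C^{-1}s^{-L}$. Hence $s^{-4L-2}e^{2\zeta}/d$ is integrable on $U_1$. Taking $p'=2$ we get
$$
\int_j^{j+1}\cM^*ds\le Cj^{\eps(2L+1)}\le Cj^{1/2},
$$
and (\ref{eq:s4}) follows from (\ref{eq:star}).

Thus Theorem \ref{th:ODE} applies. We exclude its second alternative. Since $w\ge f$ and $\psi\le Cs^L\le Cd^{-1/2}$, we have $e^\zeta\ge C^{-1}dH$ by (\ref{eq:interior}). Hence $\omega\ge C^{-1}|\nabla f|^{2-\delta+\eps}d^{\eps}$ in $U_1\cap B_{2r}$. If $e^{\lambda s}\cM$ were integrable at infinity, we would get
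$$
\int_{U_1\cap B_{2r}}|\nabla f|^{2-\delta+\eps}d^{-1-\lambda/2}dx<\infty,
$$
against Lemma \ref{L:lower}. So $\liminf\cN>0$. Recalling that $\cN\le K\cM$, we have proved that
\begin{equation}\label{eq:final}
\cM(s)\ge C^{-1}\ \text{ for almost every large }s,\qquad\int^\infty\psi^2\langle\rho\rangle\,ds<\infty .
\end{equation}
It remains to use (\ref{eq:Holder}) with $p'=p$ and $I=(|\log2t|,|\log t|)$, and to observe that $e^\zeta=w/y(d)\le u/y(d)$. \QED

\section{Hardy and Leray potentials}\label{S:HL}

\noindent{\bf Proof of Theorem \ref{th:HL}.} Here $V(t)=\frac14t^{-2}+\alpha t^{-2}|\log t|^{-2}$, that is, $W=\alpha s^{-2}$. Suppose that $u$ is non-trivial.

Assume first that $B\setminus\Omega$ is not polar. If $\alpha>1/4$, the Euler equation $-\psi''=\alpha s^{-2}\psi$ is oscillatory, which contradicts part $i)$ of Theorem \ref{th:main}. If $\frac14-(1-\gamma)^2\le\alpha\le\frac14$, its principal solution satisfies
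$$
\psi(s)=s^{\frac12-\sqrt{\frac14-\alpha}}\ge s^{\gamma-\frac12}\qquad\text{for }s\ge1 .
$$
Part $ii)$ with $p=2$ gives, for all large $j$,
$$
\int_{B\cap\{2^{-j}<d<2^{1-j}\}}d^{-2}|\log d|^{-2\gamma}u^2dx\ge\frac1{Cj}.
$$
Summing over $j$ we contradict the integrability assumption.

Now let $N\le3$, and let $B\setminus\Omega$ be polar and contain the origin. Then $\Omega\cap B$ is connected, so $u>0$ there. For small $R$, the functions $V(t)$ and $t^{-2}|\log t|^{-2\gamma}$ are positive and decreasing on $(0,R)$. In particular $u$ is superharmonic in $\Omega\cap B_R$, and it extends to a superharmonic function in $B_R$. Since $d\le|x|$, the extension solves $-\Delta u\ge V(|x|)u$ in $B_R\setminus\{0\}$, and it inherits the integrability assumption with $|x|$ in place of $d$. If $N=3$, then $(N-2)^2/4=1/4$, and $u=0$ by \cite[Theorem 0.1 and Appendix B]{FM}. If $N=2$, then $V(|x|)\ge\frac18|x|^{-2}$ near the origin, and $u=0$ by \cite[Appendix B]{FM}. In both cases we have a contradiction. \QED

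\noindent{\bf Proof of Corollary \ref{C:Hardy}.} Take a ball $B$ which meets $\Omega$ and such that $B\setminus\Omega$ is not polar. Suppose that $J_\lambda(\Omega)=\mu>1/4$, and put $V(t)=\mu t^{-2}+\lambda$. The quadratic form of $-\Delta-V(d)$ is non-negative on $C_c^\infty(\Omega)$. By the Agmon--Allegretto--Piepenbrink theorem \cite{Ag}, the equation $-\Delta u=V(d)u$ has a positive solution in each component of $\Omega\cap B$. But (\ref{eq:ODE}) is oscillatory at $0$, which contradicts Theorem \ref{th:main}.

Suppose next that $J_\lambda(\Omega)=1/4$ is achieved by $\varphi\in H^1_0(\Omega)$. Then $u=|\varphi|$ is also a minimizer. It belongs to $L^2(\Omega;d^{-2}dx)$ and solves $-\Delta u=V(d)u$ with $V(t)=\frac14t^{-2}+\lambda$. We enlarge $B$ so that $u$ is non-trivial in $\Omega\cap B$. The principal solution to (\ref{eq:ODE}) is asymptotic to $t^{1/2}$. By part $ii)$ of Theorem \ref{th:main}, the integral of $d^{-2}u^2$ over each small dyadic layer is bounded away from zero. This is absurd. \QED

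\begin{Remark}\label{R:sharp}
Theorem \ref{th:HL} is sharp. Let $\Omega$ be a half-space, let $B$ be a small ball centered on its boundary, and let $\alpha\le1/4$. The function
$$
u=d^{1/2}|\log d|^{\frac12-\sqrt{\frac14-\alpha}}
$$
solves (\ref{eq:HL}). For $\gamma\le1$, it belongs to $L^2(\Omega\cap B;d^{-2}|\log d|^{-2\gamma}dx)$ exactly when $\alpha<\frac14-(1-\gamma)^2$.

If $N\ge4$, polar sets have to be excluded. For $\Omega=\R^N\setminus\{0\}$, the function $u=|x|^{-1/2}$ satisfies $-\Delta u\ge\frac34d^{-2}u$. Near the origin it solves (\ref{eq:HL}) for any given $\alpha$, and it belongs to all the spaces above.
\end{Remark}

\begin{Remark}
By Theorem \ref{th:HL} and \cite{Ag}, the constant in the right-hand side of (\ref{eq:BM}) cannot be increased in any open set, not even for functions supported in a small ball that meets the complement in a non-polar set.
\end{Remark}

\appendix
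\section{Extensions}\label{S:ext}

In this appendix $B\setminus\Omega$ is not polar.

\subsection{Iterated logarithms}

Put $\ell_1=|\log d|$, $\ell_{i+1}=\log\ell_i$, $\pi_0=1$ and $\pi_i=\ell_1\cdots\ell_i$. Fix $k\ge1$, and let $B$ be so small that $\ell_k>1$ in $\Omega\cap B$. The next theorem shows that each constant in the series expansion of \cite{BFT} is optimal near every non-polar boundary.

\begin{Theorem}
Let $u\ge0$ solve
$$
-\Delta u-\frac14d^{-2}\sum_{i=0}^{k-1}\pi_i^{-2}\,u\ge\alpha\,d^{-2}\pi_k^{-2}u\quad\text{in }\mathcal D'(\Omega\cap B).
$$
Suppose that $\alpha>1/4$, or that for some $\gamma\le1$
$$
u\in L^2(\Omega\cap B;\,d^{-2}\pi_{k-1}^{-2}\ell_k^{-2\gamma}dx),\qquad\alpha\ge\frac14-(1-\gamma)^2 .
$$
Then $u=0$ almost everywhere in $\Omega\cap B$.
\end{Theorem}

\proof We regard $\ell_i$ and $\pi_i$ as functions of $s$. The substitution $\psi=\pi_{k-1}^{1/2}\,v(\ell_k)$ turns $-\psi''=W\psi$ into $-v''=\alpha\ell_k^{-2}v$. So the equation is oscillatory if $\alpha>1/4$. In the other case its principal solution satisfies $\psi^2\ge\pi_{k-1}\ell_k^{2\gamma-1}$. Since $\int^\infty\pi_k^{-1}ds=\infty$, we conclude as in the proof of Theorem \ref{th:HL}. \QED

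\subsection{A semilinear inequality}

The work \cite{FM} was motivated by semilinear problems such as the one in \cite{BDT}. Our method gives the exact nonexistence range for the analogous problem at the critical Hardy constant, including the critical exponent.

\begin{Theorem}
Let $d<1$ on $B$, let $p>1$ and $\sigma\ge(p+3)/2$. If $u\in L^p_{\rm loc}(\Omega\cap B)$ is a non-negative solution to
$$
-\Delta u-\frac14d^{-2}u\ge d^{-\sigma}u^p\quad\text{in }\mathcal D'(\Omega\cap B),
$$
then $u=0$ almost everywhere in $\Omega\cap B$.
\end{Theorem}

\proof If $u$ is non-trivial, we are in the setting of Section \ref{S:loc} with $V(t)=\frac14t^{-2}$ and $\rho=\min\{1,d^{-1/2}u\}^{p-1}$. The principal solution is $\psi=1$. The proof of $ii)$ in Section \ref{S:end} was written for general $\rho$, so (\ref{eq:final}) holds.

Let $0<\eta<1$. By Lemma \ref{L:upper} and (\ref{eq:interior}), the set $\{e^\zeta<\eta\}$ contributes at most $C\eta^\eps$ to $\int_j^{j+1}\cM\,ds$. We fix $\eta$ so small that this is less than half of the lower bound in (\ref{eq:final}). On the set $\{e^\zeta\ge\eta\}$ we have $\rho\ge\eta^{p-1}$, because $w\le u$. Hence $\int_j^{j+1}\langle\rho\rangle\,ds$ is bounded away from zero for large $j$. This contradicts the second statement in (\ref{eq:final}). \QED

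The range of $\sigma$ is sharp. If $\eta=(p+3)/2-\sigma>0$, a small multiple of $d^{1/2}(1-d^\eta)$ is a positive solution in $\{0<d<1\}$ when $\Omega$ is a half-space.

\end{document}
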